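# HJB equations with measurable coefficients and $L_d$-drift: the maximal solution and the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exit-time control of uniformly elliptic diffusions with Borel coefficients and an $L_d$-dominated drift. We prove that the HJB Dirichlet problem has a maximal $L_p$-viscosity solution, and that it is the value of a worst-case feedback control problem. This answers a question of Criens, Park and Park. This result, and the minimality of the usual value function, hold up to and including $p=d$, and fail for every $p>d$. No compactness or continuity in the control is needed. The endpoint rests on a construction of Lipschitz $W^2_d$-barriers for Pucci's operator. That construction also yields the Aleksandrov–Bakelman–Pucci (ABP) estimate for $L_d$-viscosity solutions with drift merely in $L_d$, removing the logarithmic condition in a recent theorem of Święch.

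## 1. Introduction

### 1.1. Setting

Fix $d\ge2$, $\delta\in(0,1)$ and a Borel function $\mathfrak b:\mathbb R^d\to[0,\infty)$ in $L_d(\mathbb R^d)$. Let $\mathbb S_\delta$ be the set of symmetric matrices with eigenvalues in $[\delta,1/\delta]$. Matrices carry the operator norm. Let $D\subset\mathbb R^d$ be bounded and open, with
$$\limsup_{r\downarrow0}\frac{|B_r(z)\setminus D|}{|B_r|}>0\qquad\text{for every }z\in\partial D.\tag{1.1}$$
This is weaker than the exterior ball condition. Let $f\in C(\partial D)$.

The control set $\Lambda$ is a nonempty Borel subset of a Polish space. The functions $a,b,g$ on $\Lambda\times\mathbb R^d$ are Borel and satisfy
$$a(\lambda,x)\in\mathbb S_\delta,\qquad |b(\lambda,x)|\le\mathfrak b(x),\qquad |g(\lambda,x)|\le\mathfrak g(x)$$
for a finite Borel function $\mathfrak g$. For a probability measure $m$ on $\Lambda$ write $a(m,x)=\int a(\lambda,x)\,m(d\lambda)$, and similarly for $b$ and $g$.

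A *relaxed control from $x$* is a filtered probability space carrying a Brownian motion $W$, a progressively measurable process $m_t$ of probability measures on $\Lambda$, and a solution of
$$dX_t=b(m_t,X_t)\,dt+\sqrt{a(m_t,X_t)}\,dW_t,\qquad X_0=x.$$
With $\tau_U$ the exit time of $X$ from $U$, its cost is
$$J=E\Big[f(X_{\tau_D})+\int_0^{\tau_D}g(m_t,X_t)\,dt\Big].$$

A *feedback* is a Borel map $\alpha:\mathbb R^d\to\Lambda$. Let $\mathcal S(\alpha,x)$ consist of the relaxed controls from $x$ in which $m_t$ is the Dirac mass at $\alpha(X_t)$. These are the weak solutions of the closed-loop equation. They exist [K2], but their law need not be unique [N]. Define the **value function** and the **worst-case feedback value** by
$$v(x)=\inf_{\text{relaxed controls from }x}J,\qquad\quad V(x)=\inf_{\alpha}\ \sup_{\mathcal S(\alpha,x)}J .$$
Under the assumptions of [C], $v$ is the value function of that paper; see [C, Remark 2.2]. The Hamiltonian is
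$$H=\inf_{\lambda\in\Lambda}H_\lambda,\qquad H_\lambda(x,\xi,M)=\tfrac12\operatorname{tr}(a(\lambda,x)M)+b(\lambda,x)\cdot\xi+g(\lambda,x).$$

Let $\mathcal M^-(M)$ and $\mathcal M^+(M)$ be the infimum and supremum of $\frac12\operatorname{tr}(AM)$ over $A\in\mathbb S_\delta$. Put $\mathcal E^\pm(x,\xi,M)=\mathcal M^\pm(M)\pm\mathfrak b(x)|\xi|$. Call $F(x,\xi,M)$ *admissible* if it is Lebesgue measurable in $x$ and
$$\mathcal E^-(x,\xi-\xi',M-M')\le F(x,\xi,M)-F(x,\xi',M')\le\mathcal E^+(x,\xi-\xi',M-M').\tag{1.2}$$
The function $H$ is admissible; it is measurable because its strict sublevel sets are analytic. We write $F[\varphi]=F(\cdot,D\varphi,D^2\varphi)$.

Let $s>d/2$. Following [CCKS], a continuous $u$ is an *$L_s$-viscosity subsolution* of $F=0$ if the following holds: whenever $\varepsilon>0$, $\varphi\in W^2_s(B)$ and $F[\varphi]\le-\varepsilon$ a.e. in a ball $B\Subset D$, the function $u-\varphi$ has no local maximum in $B$. Supersolutions are defined with $F[\varphi]\ge\varepsilon$ and local minima. The *reflection* $(u,F)\mapsto(-u,-F(x,-\xi,-M))$ preserves admissibility and exchanges the two notions. Sub- and supersolutions *of the Dirichlet problem* also belong to $C(\overline D)$ and satisfy $u\le f$, respectively $u\ge f$, on $\partial D$.

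### 1.2. The best previous results

- Criens [C, Theorem 2.5] proved that $v$ is an $L_p$-viscosity solution for $p\ge d_0$, where $d_0<d$ depends on $d,\delta,\|\mathfrak b\|_d$. He assumes compact $\Lambda$, continuity in $\lambda$, bounded lower semicontinuous $g$, and the exterior ball condition.
- Criens, Park and Park [CPP] proved that $v$ is the minimal $L_p$-viscosity supersolution when $\mathfrak g\in L_p$ and $d_0<p<d$. They assume compact $\Lambda$, continuity in $\lambda$, and the uniform exterior ball condition. They state as an open problem whether a maximal solution exists and whether it has a stochastic representation.
- For bounded coefficients, extremal solutions exist by Jensen and Święch [JS]. Both are represented stochastically in [C, Discussion 2.10(b)] for linear equations without drift or running cost.
- The obstacle at $p=d$ is that $\mathfrak b|D\varphi|$ need not be in $L_d$ when $\varphi\in W^2_d$. Koike and Święch [KS] proved the ABP estimate with $\mathfrak b\in L_d$ for $L_p$-viscosity solutions with $p<d$, and left $p=d$ open. Święch [Sw] reached $p=d$ under the stronger condition $\mathfrak b\,(\log(1+\mathfrak b))^{(d-1)/d}\in L_d$.

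### 1.3. New results

The constants $p_0=p_0(d,\delta)\in[d/2,d)$ and $d_0=d_0(d,\delta,\|\mathfrak b\|_d)\in(p_0,d)$ are fixed in Sections 2 and 4. As in [C, CPP], they are not explicit.

**Theorem 1.** *Let $d_0<p\le d$ and $\mathfrak g\in L_p(D)$.*

**(a)** *The functions $v$ and $V$ are continuous on $\overline D$, equal to $f$ on $\partial D$, and locally Hölder continuous in $D$. They are $L_s$-viscosity solutions of $H=0$ for every $s>p_0$.*

**(b)** *For every $s\in(p_0,p]$, $v$ is the minimal $L_s$-viscosity supersolution and $V$ is the maximal $L_s$-viscosity subsolution of the Dirichlet problem. In particular, the solution is unique if and only if $v=V$.*

**(c)** *We have $v(x)=\inf_\alpha\inf_{\mathcal S(\alpha,x)}J$. If the infimum defining $H$ is always attained, there is a single feedback $\alpha$ such that, for every $x\in D$, some element of $\mathcal S(\alpha,x)$ has cost $v(x)$.*

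**(d)** *There is an example with $f=g=0$ in which both extremality statements in* (b) *fail for every $s>d$.*

Compared with [CPP], everything concerning $V$ is new, as are the endpoint $s=p=d$ and its sharpness. So are part (c) and the weaker hypotheses on $\Lambda$, $a$, $b$, $g$ and $D$. We do not treat the parabolic results of [C] or discontinuous boundary costs.

The analytic part needs no convexity, so it also covers Isaacs equations.

**Theorem 2.** *Let $F$ be admissible, $p_0<p\le d$, and $F(\cdot,0,0)\in L_p(D)$.*

**(a)** *The class of $L_s$-viscosity subsolutions of $F=0$ is the same for all $s\in(p_0,p]$, and likewise for supersolutions. Condition* (1.1) *is not needed here.*

**(b)** *If $p>d_0$, the Dirichlet problem has a maximal and a minimal $L_p$-viscosity solution.*

**Corollary 3 (critical ABP estimate).** *Let $\Omega$ be a bounded domain and $0\le h\in L_d(\Omega)$. If $u\in C(\overline\Omega)$ is an $L_d$-viscosity subsolution of $\mathcal M^+(D^2u)+\mathfrak b|Du|+h=0$, then*
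$$\max_{\overline\Omega}u\le\max_{\partial\Omega}u+C(d,\delta,\|\mathfrak b\|_d)\operatorname{diam}(\Omega)\,\|h\|_{L_d(\Gamma^+(u))}.$$
*Here $\Gamma^+(u)$ is the set of points of $\Omega$ at which $u$ touches an affine majorant.*

The key observation is that we need only solve a Pucci *inequality*, and this can be done with a bounded gradient.

**Theorem 4 (barriers).** *Let $p_0<q<p\le d$. There are $\varepsilon_0,C>0$, depending only on $d,\delta,p,q$, with the following property. If $\|\mathfrak b\|_{L_d(B_1)}\le\varepsilon_0$ and $0\le h\in L_p(B_1)$, then some $\psi\in W^2_p(B_1)$ satisfies*
$$\mathcal E^-[\psi]\ge h\ \text{ a.e.},\qquad \|\psi\|_{W^2_s(B_1)}\le C\|h\|_s\quad\text{for }s\in\{q,p\}.$$
*If $p=d$, then in addition $\|D\psi\|_\infty\le C\|h\|_d$.*

**Sources of the ideas.** Theorem 4 is a one-sided analogue of the Bourgain–Brezis theorem on $\operatorname{div}Y=h$, and we use their scheme of solving approximately and iterating [BB]. The separate treatment of scales at which mass concentrates near a point was suggested by Stolyarov's work [St]. The cut-off equations in Section 4, and their use for extremal solutions, are due to Krylov [K4, K5]. The convergence of Hessians uses an argument of Lin [L]. Changing coefficients on small sets is a device also used in [J, CPP].

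## 2. Lipschitz barriers

In this section $C$ depends only on $d$, $\delta$ and the exponents involved. We denote by $\mathsf M$ the uncentered maximal operator over cubes. For a cube $Q$, $\ell_Q$ is its side length and $kQ$ is the closed concentric cube of side $k\ell_Q$. The operators $\mathcal M^-$ and $\mathcal E^-$ are superadditive. We use two classical facts.

**(P)** ([E], [CCKS, Section 3].) There is $p_0(d,\delta)\in[d/2,d)$ with the following property. For $s\in(p_0,\infty)$ and $h\in L_s(B_3)$, the problem $\mathcal M^-(D^2u)=h$ a.e., $u|_{\partial B_3}=0$, has a unique solution in $W^2_{s,\rm loc}(B_3)\cap C(\overline B_3)$. It satisfies $\|u\|_{W^2_s(B_2)}\le C\|h\|_s$.

**(W)** (The pointwise inequalities of [BH] with the Whitney–Glaeser extension theorem [G].) For $u\in C_c^\infty(\mathbb R^d)$ and $\theta>0$ there is $u^\theta\in C^{1,1}(\mathbb R^d)$ such that $|D^2u^\theta|\le C\theta$ a.e., and $u^\theta=u$, $Du^\theta=Du$ on $\{\mathsf M|D^2u|\le\theta\}$.

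Set $\sigma=\delta^2/2$. The first lemma makes a function constant near a point, at a small one-sided cost.

**Lemma 5.** *Let $0<t\le1/4$, and let $\phi\in C^{1,1}(\mathbb R^d)$ satisfy $|D\phi|\le1$ and $|D^2\phi|\le1$. There is $\tilde\phi\in C^{1,1}$, equal to $\phi$ outside $B_1$ and constant on $B_t$, such that a.e.*
$$|D\tilde\phi|\le C,\qquad |D^2\tilde\phi|\le C/t,\qquad \mathcal M^-(D^2\tilde\phi-D^2\phi)\ge-C\big(1_{B_t}+t^\sigma1_{B_1}\big).$$

*Proof.* Define $\rho$ by $\rho(0)=0$ and
$$\rho'(r)=0\ \ (r\le1),\qquad \rho'(r)=r-1\ \ (1\le r\le2),\qquad \rho'(r)=(2/r)^\sigma\ \ (r\ge2).$$
Put $R(x)=t\rho(|x|/t)$. With $r=|x|/t$, the eigenvalues of $D^2R$ are $\rho''(r)/t$ and, $d-1$ times, $\rho'(r)/(tr)$. Hence $\mathcal M^-(D^2R)\ge\delta/(2t)$ for $t<|x|<2t$, and for $|x|>2t$,
$$\mathcal M^-(D^2R)=\frac{\rho'(r)}{2tr}\Big((d-1)\delta-\frac\sigma\delta\Big)\ge0 .$$
Moreover $R=0$ on $B_t$, $|DR|\le1$ and $|D^2R|\le C/t$. On $B_1\setminus B_{1/2}$ we have $|R|+|DR|+|D^2R|\le Ct^\sigma$.

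Fix $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $T(x)=\eta(x/t)(\phi(x)-\phi(0))$. Then $T$ is supported in $B_{2t}\subset B_{1/2}$, with $|DT|\le C$ and $|D^2T|\le C/t$. On $B_t$ we have $|D^2T|\le1$. Define
$$\tilde\phi(x)=\phi(x)-T(x)+K\eta(2x)R(x).$$
Choose $K=K(d,\delta)$ so large that $K\delta/(2t)+\mathcal M^-(-D^2T)\ge0$ on $B_{2t}\setminus B_t$. Then $\mathcal M^-(D^2\tilde\phi-D^2\phi)$ is at least $-C$ on $B_t$, at least $0$ on $B_{1/2}\setminus B_t$, and at least $-Ct^\sigma$ on $B_1\setminus B_{1/2}$. The other assertions follow from the bounds on $R$ and $T$. ∎

**Proposition 6.** *Let $u\in C_c^\infty(B_2)$ and $0<t\le1/4$. There is $\varphi\in C^{1,1}$, supported in $B_{16}$, such that for all $s\in(1,d]$*
$$\big\|\big(\mathcal M^-(D^2\varphi-D^2u)\big)_-\big\|_s\le Ct^\sigma\|D^2u\|_s,\qquad \|D^2\varphi\|_s\le Ct^{-1}\|D^2u\|_s,\tag{2.1}$$
*and*
$$\|D\varphi\|_\infty\le C\log(1/t)\,\|D^2u\|_d.\tag{2.2}$$

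*Proof.* We may assume $u\ne0$.

*Step 1: decomposition.* Outside $B_3$ we have $\mathsf M|D^2u|\le C_0\|D^2u\|_1$ with $C_0=C_0(d)$. Let $j_0$ be the least integer with $2^{j_0}\ge C_0\|D^2u\|_1$. For $j\ge j_0$, the open sets $\Omega_j=\{\mathsf M|D^2u|>2^j\}$ lie in $B_3$, and they are empty for large $j$. Let $u_j$ be given by (W) with $\theta=2^j$. Put $\phi_0=u_{j_0}$ and $w_j=u_{j+1}-u_j$. Then $u=\phi_0+\sum_{j\ge j_0}w_j$, a finite sum. The function $\phi_0$ is supported in $\overline B_3$, and $|D\phi_0|+|D^2\phi_0|\le C\|D^2u\|_1$.

Both $w_j$ and $Dw_j$ vanish outside $\Omega_j$. Hence, in $\Omega_j$,
$$|D^iw_j|\le C2^j\operatorname{dist}(\cdot,\Omega_j^c)^{2-i},\qquad i=0,1,2.$$
Take a Whitney decomposition of $\Omega_j$ into disjoint dyadic cubes $Q$, with the usual partition of unity $\eta_{j,Q}$. The supports lie in $2Q\cap\Omega_j$ and have bounded overlap, and $|D^i\eta_{j,Q}|\le C\ell_Q^{-i}$. Therefore $|D^2(\eta_{j,Q}w_j)|\le C2^j$, and $\sum_Q\eta_{j,Q}w_j$ converges to $w_j$ in $W^2_d$.

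Keep a sufficiently large finite set of pairs $(j,Q)$, and add up the terms that share the same cube. This gives
$$u=\phi_0+\phi_*+\sum_{Q\in\mathcal Q}\phi_Q,$$
where $\mathcal Q$ is a finite family of distinct dyadic cubes in $B_3$. The remainder $\phi_*$ is supported in $\overline B_3$ and satisfies $\|D^2\phi_*\|_d\le t^\sigma\|D^2u\|_1$. Each $\phi_Q$ is supported in $2Q$, and
$$|D^2\phi_Q|\le c_Q,\qquad |D\phi_Q|\le c_Q\ell_Q,$$
where $c_Q=C\sum2^j$, summed over the retained pairs $(j,Q)$. Finally,
$$G:=\sum_{Q\in\mathcal Q}c_Q1_Q\le C\sum_j2^j1_{\Omega_j}\le C\,\mathsf M|D^2u|.$$
Thus $\|G\|_s\le C\|D^2u\|_s$ for $s\in(1,d]$.

*Step 2: flattening.* Let $Q\in\mathcal Q$ and $\ell=\ell_Q$. Call a point $z\in4Q$ *$Q$-heavy* if
$$\int_{B_{t\ell/2}(z)}G^d>\frac12\int_{5Q}G^d .$$
These balls lie in $5Q$, so the balls around any two $Q$-heavy points intersect. Hence two $Q$-heavy points are at distance less than $t\ell$.

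If $2Q$ contains a $Q$-heavy point $z_Q$, apply Lemma 5 to $\phi_Q(z_Q+\ell\,\cdot)/(c_Q\ell^2)$ and scale back to obtain $\tilde\phi_Q$. Otherwise set $\tilde\phi_Q=\phi_Q$ and choose any $z_Q\in Q$. In both cases $\tilde\phi_Q$ is supported in $4Q$, and
$$D\tilde\phi_Q=0\ \text{ at every $Q$-heavy point},\qquad |D\tilde\phi_Q|\le Cc_Q\ell,\qquad |D^2\tilde\phi_Q|\le Cc_Q/t,\tag{2.3}$$
$$\mathcal M^-(D^2\tilde\phi_Q-D^2\phi_Q)\ge-Cc_Q\big(1_{B_{t\ell}(z_Q)}+t^\sigma1_{4Q}\big).\tag{2.4}$$
Define $\varphi=\phi_0+\sum_Q\tilde\phi_Q$.

*Step 3: proof of* (2.1). Suppose that functions $e_Q\ge0$ are supported in $4Q$ and satisfy $\|e_Q\|_{2d}\le\kappa c_Q|Q|^{1/(2d)}$. We claim that
$$\Big\|\sum_Qe_Q\Big\|_s\le C\kappa\|G\|_s.\tag{2.5}$$
Let $r=2d/(2d-1)$, which is smaller than $s'=s/(s-1)$. For $0\le\zeta\in L_{s'}$, Hölder's inequality and the maximal theorem give
$$\sum_Q\int e_Q\zeta\le C\kappa\sum_Qc_Q\int_Q\big(\mathsf M(\zeta^r)\big)^{1/r}=C\kappa\int G\,\big(\mathsf M(\zeta^r)\big)^{1/r}\le C\kappa\|G\|_s\|\zeta\|_{s'}.$$
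This proves (2.5).

For the error terms in (2.4) we may take $\kappa=C(t^{1/2}+t^\sigma)\le Ct^\sigma$. Since $\varphi-u=\sum_Q(\tilde\phi_Q-\phi_Q)-\phi_*$, superadditivity gives the first bound in (2.1). Taking $e_Q=|D^2\tilde\phi_Q|$ and $\kappa=C/t$ gives the second.

*Step 4: proof of* (2.2). Fix $x$ and put $n(r)=\|G\|_{L_d(B_r(x))}$. Suppose that $D\tilde\phi_Q(x)\ne0$. Then $x\in4Q$, and $x$ is not $Q$-heavy by (2.3). Therefore
$$n(t\ell_Q/2)\le2^{-1/d}\|G\|_{L_d(5Q)},\qquad c_Q\ell_Q\le\|G\|_{L_d(5Q)}\le n(5\sqrt d\,\ell_Q).$$
Let $k$ be the least integer with $2^k\ge10\sqrt d/t$. The inequalities above imply
$$|D\tilde\phi_Q(x)|\le Cc_Q\ell_Q\le C\big[n(2^kt\ell_Q/2)-n(t\ell_Q/2)\big].$$
At most $5^d$ dyadic cubes of a given side length satisfy $x\in4Q$. The sum over side lengths telescopes:
$$\sum_Q|D\tilde\phi_Q(x)|\le C\sum_{i\in\mathbb Z}\big[n(2^{i+k}t)-n(2^it)\big]\le Ck\|G\|_d .$$
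Together with the bound on $D\phi_0$, this proves (2.2). ∎

**Proof of Theorem 4.** Throughout, $s$ ranges over $\{q,p\}$. We first construct an approximate solution for a given $h\ge0$. If $h=0$, we take $\varphi=0$.

Otherwise apply (P) to $h1_{B_1}$. By uniqueness, the solution is the same for both exponents. Cutting it off and mollifying, we obtain $u\in C_c^\infty(B_2)$ with
$$\|D^2u\|_s\le C\|h\|_s,\qquad \|\mathcal M^-(D^2u)-h\|_{L_s(B_1)}\le\tfrac16\|h\|_s .$$
Apply Proposition 6, with $t=t(d,\delta,p,q)$ so small that the first norm in (2.1) is at most $\frac16\|h\|_s$. The resulting $\varphi$ satisfies
$$\|\varphi\|_{W^2_s}\le C\|h\|_s,\qquad\text{and}\qquad \|D\varphi\|_\infty\le C\|h\|_d\ \text{ if }p=d.\tag{2.6}$$
It follows that
$$\|\mathfrak b|D\varphi|\|_{L_s(B_1)}\le C\varepsilon_0\|h\|_s.$$
For $s<d$ this uses Hölder's inequality and the embedding $W^1_s\subset L_{sd/(d-s)}$. For $s=d$ it uses the gradient bound in (2.6). Choose $\varepsilon_0$ with $C\varepsilon_0\le\frac16$. Since $\mathcal M^-(D^2\varphi)\ge\mathcal M^-(D^2u)+\mathcal M^-(D^2\varphi-D^2u)$, we obtain
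$$\|(h-\mathcal E^-[\varphi])_+\|_{L_s(B_1)}\le\tfrac12\|h\|_s.$$

Now iterate. Let $h_0=h$, let $\varphi_k$ be the function just constructed for $h_k$, and put $h_{k+1}=(h_k-\mathcal E^-[\varphi_k])_+$ on $B_1$. Then $\|h_k\|_s\le2^{-k}\|h\|_s$. By (2.6), the series $\psi=\sum_k\varphi_k$ converges and satisfies the stated norm bounds. Moreover,
$$\mathcal E^-\Big[\sum_{k<n}\varphi_k\Big]\ge\sum_{k<n}(h_k-h_{k+1})=h-h_n.$$
Passing to an a.e. convergent subsequence gives $\mathcal E^-[\psi]\ge h$. ∎

## 3. Independence of the exponent

**Proof of Theorem 2(a).** Let $p_0<q<p$. Every $L_q$-viscosity subsolution is an $L_p$-viscosity subsolution, since $W^2_p(B)\subset W^2_q(B)$.

Conversely, suppose that $u$ is an $L_p$-viscosity subsolution but not an $L_q$-viscosity subsolution. Then there are $x_0$, $\varepsilon>0$ and $\varphi$ such that, on every sufficiently small ball $B=B_r(x_0)$,
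$$\varphi\in W^2_q(B),\qquad F[\varphi]\le-\varepsilon\ \text{ a.e.},\qquad \max_{\overline B}(u-\varphi)=(u-\varphi)(x_0).$$
Put $\kappa=\varepsilon\delta/d$ and $\chi=\varphi+\kappa|x-x_0|^2$. Since $\mathcal M^+(2\kappa I)=\varepsilon$, (1.2) gives
$$F[\chi]\le2\kappa r\,\mathfrak b\ \text{ in }B,\qquad\quad (u-\chi)(x_0)\ge\max_{\partial B}(u-\chi)+\kappa r^2.\tag{3.1}$$

Choose $\chi_n\in C^\infty(\overline B)$ converging to $\chi$ in $W^2_q(B)$. Since $d/2<q<d$, the Sobolev embeddings give $\chi_n\to\chi$ uniformly and $F[\chi_n]\to F[\chi]$ in $L_q(B)$. The functions $h_n=(F[\chi_n])_++1/n$ belong to $L_p(B)$. By (3.1) and Hölder's inequality,
$$\limsup_n\|h_n\|_{L_q(B)}\le C\kappa r^{d/q}\|\mathfrak b\|_{L_d(B)} .$$

Rescaling $B$ to $B_1$ preserves the $L_d$-norm of the drift bound, so Theorem 4 applies when $r$ is small. It gives $\psi_n\in W^2_p(B)$ with $\mathcal E^-[\psi_n]\ge h_n$ and
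$$\limsup_n\sup_B|\psi_n|\le Cr^{2-d/q}\limsup_n\|h_n\|_{L_q(B)}\le C\kappa r^2\|\mathfrak b\|_{L_d(B)} .$$
Here $C$ does not depend on $r$. Fix $r$ so small that the right side is at most $\kappa r^2/4$.

By (3.1), for large $n$ the function $u-(\chi_n-\psi_n)$ attains its maximum over $\overline B$ in the interior. But $\chi_n-\psi_n\in W^2_p(B)$ and
$$F[\chi_n-\psi_n]\le F[\chi_n]-\mathcal E^-[\psi_n]\le-1/n.$$
This contradicts the $L_p$-subsolution property. Supersolutions are handled by reflection. ∎

**Proof of Corollary 3.** Koike and Święch [KS] prove the stated estimate, for $\mathfrak b,h\in L_d$, when $u$ is an $L_q$-viscosity subsolution with $q<d$ sufficiently close to $d$; see also [Sw, Section 1]. By Theorem 2(a) with $p=d$, every $L_d$-viscosity subsolution is one. ∎

## 4. Extremal solutions

### 4.1. Tools

Let $\mathcal I$ be the class of Itô processes $dX_t=\sqrt{A_t}\,dW_t+\beta_t\,dt$ with a deterministic starting point, $A_t\in\mathbb S_{\delta/2}$ and $|\beta_t|\le2\mathfrak b(X_t)$. Let $\mathcal L$ be the class of operators $L=\frac12\operatorname{tr}(AD^2)+\beta\cdot D$ with Borel coefficients $A:\mathbb R^d\to\mathbb S_{\delta/2}$ and $|\beta|\le2\mathfrak b$. An *$L$-diffusion* is a weak solution of the corresponding SDE.

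There is $d_0=d_0(d,\delta,\|\mathfrak b\|_d)\in(p_0,d)$ such that the following results of Krylov hold for every $q\in(d_0,d)$. Fix such a $q$, and write $\mathcal W(U)=W^2_{q,\rm loc}(U)\cap C(\overline U)$ for bounded open $U$. The positive constants $N,c,\mu,\nu$ in these results depend only on $d,\delta,q,\|\mathfrak b\|_d$.

**(T1)** ([K1, Corollary 2.7], [K2, Theorems 1.3 and 2.8].) For $X\in\mathcal I$ starting in $U$,
$$E\int_0^{\tau_U}|h(X_t)|\,dt\le N(\operatorname{diam}U)^{2-d/q}\|h\|_{L_q(U)},\qquad E\tau_U^2\le N(\operatorname{diam}U)^4 .$$
Itô's formula holds for functions in $W^2_q(\mathbb R^d)$, and its stochastic integral is a martingale.

**(T2)** ([K2, Section 4].) If $B=B_r(z)$, $\Gamma\subset B$ is Borel, and $X\in\mathcal I$ starts in $\overline B_{r/2}(z)$, then
$$E\int_0^{\tau_B}1_\Gamma(X_t)\,dt\ge cr^2(|\Gamma|/|B|)^\mu .$$

**(T3)** ([K2, Theorem 1.1].) For $L\in\mathcal L$, $L$-diffusions exist from every point. Suppose $L_k,L\in\mathcal L$, with $A_k\to A$ a.e. and $\beta_k\to\beta$ in $L_d$. Then any sequence of $L_k$-diffusions from $x$ has a subsequence converging in law to an $L$-diffusion from $x$.

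**(T4)** ([K3, Theorem 2.5].) If $L\in\mathcal L$, $w\in W^2_q(B_{2r})$ and $x,y\in B_r$, then
$$|w(x)-w(y)|\le N(|x-y|/r)^\nu\big(\sup_{B_{2r}}|w|+r^{2-d/q}\|Lw\|_{L_q(B_{2r})}\big).$$

**(T5)** ([K3, Theorem 1.2], with convex principal part $\mathcal M^+$.) Let $U$ have smooth boundary. Let $F$ be admissible, with $|F(x,\xi,M)-\mathcal M^+(M)|\le\mathfrak b(x)|\xi|+h(x)$ for some $h\in L_q(U)$. Then $F[w]=0$ a.e. has a solution in $\mathcal W(U)$ with any prescribed continuous boundary values. (The cited theorem assumes that $F$ is Borel. This is arranged by changing $F$ for $x$ in a null set.)

By (T1), processes in $\mathcal I$ spend zero time in Lebesgue null sets. We record three further standard consequences.

*Dynkin's inequality.* Let $w\in\mathcal W(U)$, let $X\in\mathcal I$ start in $U$, and let $E\int_0^{\tau_U}|\gamma_t|\,dt<\infty$. Suppose that a.s.
$$\tfrac12\operatorname{tr}(A_tD^2w(X_t))+\beta_t\cdot Dw(X_t)+\gamma_t\le0\quad\text{for a.e. }t<\tau_U.$$
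Then, for stopping times $S\le T\le\tau_U$,
$$E\Big[w(X_T)+\int_S^T\gamma_t\,dt\Big]\le Ew(X_S).\tag{4.1}$$
To see this, apply Itô's formula up to the exit from $U'\Subset U$, let $U'\uparrow U$, and use dominated convergence.

*Linearization.* If $h$ is measurable and $\mathcal E^-[w]\le h\le\mathcal E^+[w]$ a.e. in $U$, then $Lw=h$ a.e. in $U$ for some $L\in\mathcal L$. Take a pointwise convex combination of the coefficients attaining $\mathcal E^\pm[w]$.

*Maximum principle.* If $w\in\mathcal W(U)$ and $\mathcal E^+[w]\ge\varepsilon-h$ with $\varepsilon\ge0$, then for $x\in U$
$$w(x)\le\max_{\partial U}w-c\,\varepsilon\operatorname{dist}(x,\partial U)^2+N(\operatorname{diam}U)^{2-d/q}\|h\|_{L_q(U)}.\tag{4.2}$$
This follows by linearizing, applying (4.1) to $-w$, and using (T1) and (T2).

### 4.2. Construction

Extend $f$ to a function in $C_c(\mathbb R^d)$. Fix open sets $D_1\Subset D_2\Subset\cdots$ with smooth boundaries and union $D$. From now on $N$ may also depend on $\operatorname{diam}D$.

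**Proposition 7.** *Let $F$ be admissible with $|F(\cdot,0,0)|\le\mathfrak g\in L_q(D)$. Along a subsequence of indices $k$, there are $u_k\in\mathcal W(D_k)$, equal to $f$ outside $D_k$, with the following properties.*

1. *A.e. in $D_k$ we have $F[u_k]\le0$ and $|L_ku_k|\le\mathfrak g$, for some $L_k\in\mathcal L$.*
2. *The $u_k$ converge uniformly on $\overline D$ to a function $\overline u$, which equals $f$ on $\partial D$ and is locally Hölder continuous in $D$.*
3. *The function $\overline u$ is an $L_q$-viscosity solution of $F=0$, and it dominates every $L_q$-viscosity subsolution of the Dirichlet problem.*
4. *The pairs $(1_{\{\mathfrak b>0\}}Du_k,\,D^2u_k)$ converge a.e. in $D$ to Borel functions $(\xi,M)$, and $F(x,\xi(x),M(x))=0$ a.e.*

*Proof.* (1) Let $F_k=\max\{F,\ \mathcal M^+(M)-k\}$. This operator is admissible, $|F_k(\cdot,0,0)|\le\mathfrak g$, and
$$-k\le F_k-\mathcal M^+(M)\le\mathfrak b|\xi|+\mathfrak g.$$
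By (T5) there is $u_k\in\mathcal W(D_k)$ with $F_k[u_k]=0$ in $D_k$ and $u_k=f$ on $\partial D_k$. Extend it by $f$. Clearly $F[u_k]\le0$ in $D_k$. By (1.2) and linearization, $L_ku_k=-F_k(\cdot,0,0)$ for some $L_k\in\mathcal L$.

(2) The sequence is uniformly bounded by (4.2). It is equicontinuous at each point of $D$ by (T4). Now fix $z\in\partial D$ and set
$$m(r)=\sup_k\sup_{\overline B_r(z)}|u_k-f(z)|,\qquad \omega(r)=\sup_{\overline B_r(z)}|f-f(z)|.$$
By (1.1), there are $\theta>0$ and arbitrarily small $r$ with $|B_r(z)\setminus D|\ge\theta|B_r|$. For such $r$, run an $L_k$-diffusion from a point of $D_k\cap\overline B_{r/2}(z)$. By (T2), the Cauchy–Schwarz inequality and (T1),
$$cr^2\theta^\mu\le E\int_0^{\tau_{B_r(z)}}1_{D^c}(X_t)\,dt\le Nr^2\,P(\tau_{D_k}<\tau_{B_r(z)})^{1/2}.$$
So the last probability is at least some $\kappa\in(0,1)$, independent of $k$, $r$ and the starting point. Apply (4.1) to $\pm u_k$ in $D_k\cap B_r(z)$, and recall that $u_k=f$ outside $D_k$. We obtain
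$$m(r/2)\le(1-\kappa)m(r)+\omega(r)+Nr^{2-d/q}\|\mathfrak g\|_{L_q(D)} .$$
Letting $r\to0$ through these radii gives $m(0+)=0$. Thus the sequence is equicontinuous at every point of $\overline D$. The Arzelà–Ascoli theorem and (T4) give (2).

(3) Let $B=B_r(x_0)\Subset D$ and $\varphi\in W^2_q(B)$. Since $q<d$, we have $F[\varphi]\in L_q(B)$. Hence
$$h_k:=F_k[\varphi]-F[\varphi]=\big(\mathcal M^+(D^2\varphi)-F[\varphi]-k\big)_+\to0\quad\text{in }L_q(B).$$
Suppose that $F[\varphi]\le-\varepsilon$ in $B$. For large $k$ we then have $\mathcal E^+[u_k-\varphi]\ge F_k[u_k]-F_k[\varphi]\ge\varepsilon-h_k$. Applying (4.2) and letting $k\to\infty$ gives
$$(\overline u-\varphi)(x_0)\le\max_{\partial B}(\overline u-\varphi)-c\varepsilon r^2.$$
The same holds for all smaller radii, so $x_0$ is not a local maximum point of $\overline u-\varphi$. If instead $F[\varphi]\ge\varepsilon$, then $\mathcal E^+[\varphi-u_k]\ge F_k[\varphi]\ge\varepsilon$, and the same argument excludes a local minimum. Hence $\overline u$ is a solution.

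Let $u$ be a subsolution of the Dirichlet problem. By (T5), solve $\mathcal E^+[\zeta]=-1$ in a ball containing $\overline D$. Then $F[u_k+\varepsilon\zeta]\le-\varepsilon$ in $D_k$, so $u-u_k-\varepsilon\zeta$ has no local maximum in $D_k$. Letting $\varepsilon\to0$ gives
$$u-u_k\le\max_{\partial D_k}(u-f)\quad\text{in }D_k.$$
The upper limit of the right side as $k\to\infty$ is at most $0$. Hence $u\le\overline u$.

(4) Fix a ball $B\Subset D$ of radius $r$. Let $l>k$ be large and put $w=u_k-u_l$. Since $F_l\le F_k$,
$$\mathcal E^-[w]\le F_l[u_k]-F_l[u_l]\le0\quad\text{in }B.$$
Define $L\in\mathcal L$ in $B$ as follows. The matrix $A$ acts as $\delta/2$ on the positive spectral subspace of $D^2w$, and as $2/\delta$ on its orthogonal complement. The drift is $\beta=-2\mathfrak b\,Dw/|Dw|$, with $\beta=0$ where $Dw=0$. Outside $B$ take $L=\frac12\Delta$. With $\Theta=|D^2w|+\mathfrak b|Dw|$, we get
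$$Lw\le\mathcal E^-[w]-\tfrac\delta4\Theta\le-\tfrac\delta4\Theta\quad\text{in }B.$$
Run an $L$-diffusion from the center of $B$. By (4.1) and (T2), for every $\varepsilon>0$,
$$\tfrac\delta4\,\varepsilon\,cr^2\Big(\frac{|B\cap\{\Theta>\varepsilon\}|}{|B|}\Big)^\mu\le2\sup_{\overline D}|u_k-u_l| .$$
By (2), the sequences $D^2u_k$ and $\mathfrak bDu_k$ are therefore Cauchy in measure on every such ball. A diagonal subsequence converges a.e. in $D$ to finite limits. This defines $(\xi,M)$.

At a.e. point $x$ we then have $\mathcal M^+(D^2u_k(x))<k$ for all large $k$, and so $F[u_k](x)=0$ for all large $k$. By (1.2), $F(x,\cdot,\cdot)$ is continuous, and it does not depend on the gradient where $\mathfrak b(x)=0$. This proves (4). ∎

**Proof of Theorem 2(b).** Take $q\in(d_0,p)$. Proposition 7 and Theorem 2(a) give the maximal solution. Reflection gives the minimal one. ∎

## 5. The two control problems

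Fix $q\in(d_0,p)$. For a feedback $\alpha$, let $L^\alpha\in\mathcal L$ have coefficients $a(\alpha(x),x)$ and $b(\alpha(x),x)$, and put $g^\alpha(x)=g(\alpha(x),x)$. Thus $\mathcal S(\alpha,x)$ is the set of $L^\alpha$-diffusions from $x$.

*Measurable selection.* Suppose that $\xi,M$ are Borel functions with $H(x,\xi(x),M(x))\le0$ a.e. in an open set $U$, and let $\varepsilon>0$. The Borel set
$$\{(x,\lambda)\in U\times\Lambda: H_\lambda(x,\xi(x),M(x))\le\varepsilon\}$$
has a nonempty section for a.e. $x\in U$. The Jankov–von Neumann theorem [Ke, Theorem 18.1] gives a Lebesgue measurable selector. After a change on a null set and an arbitrary constant extension, we obtain a feedback $\alpha$ with
$$H_{\alpha(x)}(x,\xi(x),M(x))\le\varepsilon\quad\text{a.e. in }U.\tag{5.1}$$
If the infimum defining $H$ is always attained, we may take $\varepsilon=0$.

**Lemma 8.** *Let $w_k\in\mathcal W(D_k)\cap C(\overline D)$ converge uniformly on $\overline D$ to $w$, and suppose that $|L_kw_k|\le\mathfrak g$ a.e. in $D_k$ for some $L_k\in\mathcal L$. Let $L\in\mathcal L$ and $\gamma\in L_q(D)$ satisfy $\limsup_k(Lw_k+\gamma)\le0$ a.e. in $D$. Then for each $x\in D$ there is an $L$-diffusion $X$ from $x$ with*
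$$E\Big[w(X_{\tau_D})+\int_0^{\tau_D}\gamma(X_t)\,dt\Big]\le w(x).$$

*Proof.* Use Borel versions of all functions, and let $Z_k=\{y\in D_k:Lw_k+\gamma>1\}$. Then $1_{Z_k}\to0$ a.e. Let $L_k'$ equal $L_k$ on $Z_k$ and $L$ elsewhere. By dominated convergence, the coefficients of $L_k'$ converge to those of $L$ as required in (T3). So, along a subsequence, $L_k'$-diffusions $X^k$ from $x$ converge in law to an $L$-diffusion $X$ from $x$.

The functions $h_k=1_{D_k}(L_k'w_k+\gamma)_+$ tend to $0$ a.e. and are bounded by $1+\mathfrak g+|\gamma|$. Hence $h_k\to0$ in $L_q(D)$.

For $0<\rho<\operatorname{dist}(x,D^c)$, let $T_\rho(\omega)$ be the exit time of a path $\omega$ from $\{\operatorname{dist}(\cdot,D^c)>\rho\}$. This time is monotone in $\rho$, so $\rho\mapsto ET_\rho(X)$ has only countably many discontinuities. Take $\rho$ outside this countable set. Then $\rho'\mapsto T_{\rho'}(X)$ is a.s. continuous at $\rho$. If a path $\omega'$ is within a small distance $\eta$ of $\omega$ on $[0,\tau_D(\omega)]$, then
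$$T_{\rho+\eta}(\omega)\le T_\rho(\omega')\le T_{\rho-\eta}(\omega).$$
So the functional $T_\rho$ is continuous at a.e. path of $X$.

For $n\in\mathbb N$ put
$$\Phi(\omega)=w(\omega_{T_\rho\wedge n})+\int_0^{T_\rho\wedge n}\gamma(\omega_t)\,dt.$$
By (4.1) and (T1), for large $k$,
$$E\Phi(X^k)\le w(x)+2\sup_{\overline D}|w_k-w|+N\|h_k\|_{L_q(D)} .$$
If $\gamma$ is bounded and continuous, then $E\Phi(X^k)\to E\Phi(X)$ by weak convergence. The same holds for $\gamma\in L_q(D)$: by (T1), replacing $\gamma$ with a bounded continuous $\gamma'$ changes each of these expectations by at most $N\|\gamma-\gamma'\|_{L_q(D)}$. Thus $E\Phi(X)\le w(x)$. Let $n\to\infty$ and then $\rho\to0$, using dominated convergence. ∎

**Proof of Theorem 1(a)–(c).** Let $\overline u_k\to\overline u$ be given by Proposition 7 for $F=H$. By reflection we also get $\underline u_k\to\underline u$, where $H[\underline u_k]\ge0$ in $D_k$, and $\underline u$ is a solution lying below every supersolution of the Dirichlet problem. By Proposition 7 and Theorem 2(a), parts (a) and (b) follow once we show that $v=\underline u$ and $V=\overline u$.

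All four functions equal $f$ on $\partial D$. Fix $x\in D$ and consider only $k$ with $x\in D_k$. Write $\tau_k=\tau_{D_k}$, and note that $\tau_k\uparrow\tau_D$.

*Step 1: $\underline u\le v$.* At a.e. point of $D_k$ we have $H_\lambda[\underline u_k]\ge0$ simultaneously for all $\lambda$. For any relaxed control from $x$, (4.1) applied to $-\underline u_k$ gives
$$\underline u_k(x)\le E\Big[f(X_{\tau_k})+\int_0^{\tau_k}g(m_t,X_t)\,dt\Big].$$
Letting $k\to\infty$ gives $\underline u(x)\le J$.

*Step 2: $v\le\underline u$, and part* (c). Let $(\xi,M)$ be the a.e. limit from Proposition 7(4) for the sequence $\underline u_k$, so that $H(\cdot,\xi,M)=0$ a.e. Choose $\alpha$ as in (5.1) with $U=D$. This choice does not depend on the starting point. Since $b=0$ wherever $\mathfrak b=0$,
$$\lim_k\,(L^\alpha\underline u_k+g^\alpha)=H_{\alpha(\cdot)}(\cdot,\xi,M)\le\varepsilon\quad\text{a.e.}$$
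Lemma 8 with $\gamma=g^\alpha-\varepsilon$ gives an element of $\mathcal S(\alpha,x)$ with $J\le\underline u(x)+N\varepsilon$. Together with Step 1, this shows
$$v(x)=\underline u(x)=\inf_\alpha\inf_{\mathcal S(\alpha,x)}J.$$
When the infimum defining $H$ is attained, the choice $\varepsilon=0$ proves the rest of (c).

*Step 3: $V\ge\overline u$.* Now let $(\xi,M)$ be the a.e. limit for the sequence $\overline u_k$. For every feedback $\alpha$,
$$\lim_k\,(L^\alpha\overline u_k+g^\alpha)=H_{\alpha(\cdot)}(\cdot,\xi,M)\ge H(\cdot,\xi,M)=0\quad\text{a.e.}$$
Lemma 8 with $w_k=-\overline u_k$ and $\gamma=-g^\alpha$ gives an element of $\mathcal S(\alpha,x)$ with $J\ge\overline u(x)$. Since $\alpha$ is arbitrary, $V(x)\ge\overline u(x)$.

*Step 4: $V\le\overline u$.* Fix $k$ and $\varepsilon>0$. Since $H[\overline u_k]\le0$, (5.1) gives a feedback $\alpha$ with $L^\alpha\overline u_k+g^\alpha\le\varepsilon$ a.e. in $D_k$. By (4.1), every element of $\mathcal S(\alpha,x)$ satisfies
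$$E\Big[f(X_{\tau_k})+\int_0^{\tau_k}g^\alpha(X_t)\,dt\Big]\le\overline u_k(x)+N\varepsilon.\tag{5.2}$$

It remains to bound the cost after $\tau_k$, uniformly over $\mathcal S(\alpha,x)$. Let $\hat u_l\to\hat u$ be given by Proposition 7 for $F=\mathcal E^++\mathfrak g$. Then $L^\alpha\hat u_l+g^\alpha\le0$ in $D_l$. Apply (4.1) between $\tau_k$ and $\tau_l$, and let $l\to\infty$:
$$E\Big[f(X_{\tau_D})+\int_{\tau_k}^{\tau_D}g^\alpha(X_t)\,dt\Big]\le E\hat u(X_{\tau_k})\le Ef(X_{\tau_k})+\max_{\partial D_k}|\hat u-f| .$$
Combining this with (5.2), we get
$$V(x)\le\sup_{\mathcal S(\alpha,x)}J\le\overline u_k(x)+N\varepsilon+\max_{\partial D_k}|\hat u-f|.$$
The last term tends to $0$ as $k\to\infty$, because $\hat u\in C(\overline D)$ equals $f$ on $\partial D$. Letting $\varepsilon\to0$ and $k\to\infty$ completes the proof. ∎

## 6. Sharpness

**Proof of Theorem 1(d).** Let $D=B_1$. Enumerate all pairs $(U_j,e_j)$, where $U_j\Subset D$ is a ball with rational center and radius, and $e_j$ is a coordinate unit vector or its negative. Inductively choose pairwise disjoint, compact, nowhere dense sets $E_j\subset U_j$ of positive measure. This is possible because $U_j\setminus\bigcup_{i<j}E_i$ always contains a ball.

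Choose finite Borel functions $\beta_j\ge0$, vanishing outside $E_j$, with $\|\beta_j\|_d\le2^{-j}$ and $\beta_j\notin L_s$ for every $s>d$. Let $\Lambda$ be a single point, and set
$$a=I,\qquad b=\sum_j\beta_je_j\in L_d(\mathbb R^d),\qquad f=g=0.$$
Then $v=V=0$.

Let $s>d$. Suppose that $\varphi\in W^2_s(B)$ satisfies $\frac12\Delta\varphi+b\cdot D\varphi\ge\varepsilon>0$ a.e. in a ball $B\Subset D$. Then $\varphi$ is $C^1$ and not constant. So there are $j$ and $c>0$ with $U_j\subset B$ and $e_j\cdot D\varphi\le-c$ on $U_j$. It follows that $c\beta_j\le\frac12\Delta\varphi$ a.e. on $E_j$, which contradicts $\beta_j\notin L_s$. Replacing $\varphi$ by $-\varphi$ also excludes $\frac12\Delta\varphi+b\cdot D\varphi\le-\varepsilon$.

Hence every continuous function is an $L_s$-viscosity solution. In particular, $\pm(1-|x|^2)$ solve the Dirichlet problem, so $v$ is not minimal and $V$ is not maximal. ∎
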